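\documentclass[aps,preprint,floats]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{$K\rightarrow\pi\nu\bar\nu$ from non-universal $Z^\prime$ bosons without tree-level meson mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In view of the NA62 measurement of $K^+\to\pi^+\nu\bar\nu$ we reconsider the non-universal right-handed $Z'$ model of He and Valencia, where mixing and LHC limits were thought to leave effects of a few percent at most. We keep the general quark Yukawa couplings and include the flavor changing scalar that the model necessarily contains. We find in closed form a family of parameters for which the tree-level $K$, $B_d$, $B_s$ and $D$ mixing amplitudes all vanish. On this family the $s\to d\nu\bar\nu$ amplitude fills a disk in the complex plane. An 8~TeV $Z'$ can then double the $K^+$ rate, or give $B(K_L\to\pi^0\nu\bar\nu)=2.2\times10^{-10}$ while staying within two standard deviations of NA62. These solutions are tuned at the half-percent level and have large right-handed top-charm mixing. For a third generation doublet we prove a mass-independent bound on the $Z'$ amplitude. We also extend the one-loop $Z'$ penguin to arbitrary up-quark and $Z-Z'$ mixing.
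\end{abstract}

\maketitle

\section{Introduction}

The NA62 collaboration has measured $B(K^+\to\pi^+\nu\bar\nu)=(9.6^{+1.9}_{-1.8})\times10^{-11}$ \cite{NA62}. The standard model (SM) predicts $(8.60\pm0.42)\times10^{-11}$ for this mode and $(2.94\pm0.15)\times10^{-11}$ for the still unobserved $K_L\to\pi^0\nu\bar\nu$ \cite{BV}. At two standard deviations there is room for a $50\%$ excess in the charged mode.

He and Valencia \cite{HV04} studied these decays in a model with an $SU(2)_R$ interaction for one generation \cite{model}. With a simplified Yukawa sector and a $Z'$ at the LEP-II limit, they found that either tree-level exchange or a $Z'$ penguin could double the $K^+$ rate. The measurement of $B_s$ mixing removed the first option \cite{HV06}. After the LHC limits \cite{HHV} they concluded that the model cannot enhance $K\to\pi\nu\bar\nu$ by more than a few percent \cite{HV21}.

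These analyses omit tree-level exchange of the neutral scalar in the bidoublet, an effect familiar from ordinary left-right models \cite{FCH}. In this paper we show that it changes the conclusion. The scalar can cancel the $Z'$ in $K$, $B_d$ and $B_s$ mixing at once, phases included. The factor of two is then recovered with no additional fields and with a $Z'$ twenty times heavier, at equal coupling, than in Ref.~\cite{HV04}.

The idea of weakening mixing constraints by a cancellation is not new. It has been applied to a $Z'$ with independent left- and right-handed couplings \cite{LR,BBLS} and to a pair of $Z'$ bosons \cite{tandem}. Interference between a $Z'$ and scalars was considered in Ref.~\cite{ZS}, and rank-one $Z'$ couplings in Ref.~\cite{rank}. In the present model the couplings for the different mesons cannot be chosen independently. What we add is the simultaneous solution of all the conditions, the range of decay amplitudes that it produces, and a bound that holds for a third generation doublet even with cancellations.

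\section{The Model}

The gauge group is $SU(3)\times SU(2)_L\times SU(2)_R\times U(1)$, and $\tan\theta_R$ is the ratio of the $U(1)$ and $SU(2)_R$ couplings. The only fermions charged under $SU(2)_R$ are $(\nu_R,\tau_R)$ and $Q_R=(U_R,D_R)$. In terms of mass eigenstates,
\begin{equation}
U_R=\sum_a V^u_{Rta}u_{Ra},\qquad D_R=\sum_j n_jd_{Rj},\qquad n_j\equiv V^d_{Rbj}.
\end{equation}
The scalars are two doublets $H_{L,R}$ and a bidoublet $\phi$ with columns $\phi_{1,2}$. As in Ref.~\cite{HV04} we take $\nu_R$ to be light and $\langle\phi_2\rangle=0$, so that there is no $W-W'$ mixing. The other vevs are $v_1=v\sin\beta$, $v_L=v\cos\beta$ and $v_R\gg v=174$~GeV. The $Z'$ mass is
\begin{equation}
M_{Z'}=\frac{g\tan\theta_W\,v_R}{\sqrt2\sin\theta_R\cos\theta_R},
\end{equation}
and $Z-Z'$ mixing is proportional to $\delta_Z=\sin^2\beta-\sin^2\theta_R$.

The LHC limit $\cot^2\theta_RM_Z^2/M_{Z'}^2\lesssim0.15$ used in Ref.~\cite{HV21} corresponds to $v_R\gtrsim0.93$~TeV. Our numerical examples have
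\begin{equation}
v_R=4~{\rm TeV},\qquad\cot\theta_R=\cot\beta=8,\qquad M_{Z'}=8.2~{\rm TeV},
\label{ref}
\end{equation}
for which this combination is $0.005$.

\subsection{Tree Level FCNC}

In the basis of down-quark mass eigenstates the bidoublet couplings are
\begin{equation}
-{\cal L}_Y=\bar Q_{Li}\,(y_i\phi+\tilde y_i\tilde\phi)\,Q_R+{\rm h.c.}
\end{equation}
The mass terms of the $SU(2)_R$ singlets come from $H_L$ and are unrestricted. Equating the coefficient of $U_R$ to that in $\sum_am_a\bar u_{La}u_{Ra}$ gives
\begin{equation}
v_1y_i=\sum_aV^*_{ai}\,m_a\,V^{u*}_{Rta},
\label{yuk}
\end{equation}
where $V$ is the CKM matrix. Similarly $v_1\tilde y_i=m_in_i^*$. The observed masses and CKM matrix are therefore reproduced for any unit vector $n$ and any direction of $y$. The length of $y$ follows from $\sum_a|V^u_{Rta}|^2=1$ and is never zero.

At order $1/v_R^2$, $Z'$ exchange gives ${\cal L}=-J_\mu J^\mu/v_R^2$, where $J_\mu$ is the current of $T_{3R}-Y\sin^2\theta_R$ and $Y=Q-T_{3L}$. With $\Delta_{ij}=n_i^*n_j$ the $|\Delta F|=1$ interaction is
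\begin{eqnarray}
{\cal L}&=&\frac{\Delta_{ij}}{v_R^2}\,\bar d_i\gamma_\mu P_Rd_j\sum_fq_f\,\bar f\gamma^\mu f,\nonumber\\
q_f&=&T_{3R}-Y\sin^2\theta_R+\delta_Z(T_{3L}-Q\sin^2\theta_W).
\label{df1}
\end{eqnarray}
The sum runs over chiral fermions. The last term is $Z$ exchange, which enters because the light Higgs doublet has $Z'$ charge $\delta_Z/2$.

By $SU(2)_R$ invariance the couplings $y_i$ also produce the vertex $y_in_j\bar d_{Li}d_{Rj}\phi_2^0$. For the potential given in the appendix, $\phi_2^0$ is a complex field whose mass $M_2$ is a free parameter. Exchange of the $Z'$ and of $\phi_2^0$ then gives
\begin{equation}
{\cal H}_{|\Delta F|=2}=\frac{\Delta_{ij}^2}{4v_R^2}\,O_1-\frac{y_iy_j^*\Delta_{ij}}{M_2^2}\,O_4,
\label{df2}
\end{equation}
with $O_1=(\bar d_i\gamma_\mu P_Rd_j)^2$ and $O_4=(\bar d_iP_Rd_j)(\bar d_iP_Ld_j)$. The first term is normalized as in Ref.~\cite{HV06}. The second is the one missing from earlier studies of the model.

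The remaining heavy doublet, of mass $M_1$, has off-diagonal couplings $m_i\Delta_{ij}/(vs_\beta c_\beta)$, where $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$. It multiplies the $Z'$ contribution to each mixing amplitude by a real factor. For Eq.~\ref{ref} and $M_1\geq v_R$ this factor is within $1\%$ of unity, and it can be absorbed exactly into the ratios $R_{ij}$ defined below.

\subsection{The $Z'$ penguin operator}

Let $T_{ij}=V^*_{ti}V_{tj}$, $p=|V^u_{Rtt}|^2$ and $k=p-s_\beta^2$. Neglecting all fermion masses except $m_t$, the left-handed operator induced at one loop is
\begin{eqnarray}
{\cal L}&=&\frac{g^2}{16\pi^2v_R^2}\,T_{ij}\,I\;\bar d_i\gamma_\mu P_Ld_j\;\bar\nu_R\gamma^\mu\nu_R,\nonumber\\
I&=&\frac{x_t}{8}\,k\left[X_1+\frac{2k^2(J_1-J_2)+p(1-p)(2J_1-J_2)}{s_\beta^2c_\beta^2}\right].
\label{peng}
\end{eqnarray}
Here $x_t=m_t^2/M_W^2$. The loop functions and the derivation are in the appendix. For $p=1$ and $\beta=\theta_R$, $I/\cos^2\theta_R$ is the function of Ref.~\cite{HV04}, which coincides with the flavor changing axion form factor of Ref.~\cite{axion}.

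For $p=1$ the charged scalar in this loop also generates a $Z$ penguin. It shifts the Inami-Lim functions $X(x_t)\approx1.46$ and $Y(x_t)\approx0.94$ by $x_t\cot^2\beta\,(J_1-J_2)/8$ \cite{2hdm}. At the point $M_1=1$~TeV, $\cot\theta_R=9$, where Ref.~\cite{HV04} doubles the $K^+$ rate, the shift is $3.1$. This would multiply $B(B_s\to\mu^+\mu^-)$ by about 18, independently of the $Z'$ mass. We therefore look for an enhancement at tree level. For our solutions $|k|\sim10^{-2}$ and both penguins are negligible.

\section{Constraints from Mixing and CP Violation}

\subsection{$K-\bar K$ and $B-\bar B$ Mixing}

Define $R_{ij}=\langle O_4\rangle/\langle O_1\rangle>0$ at the scale $M_2$, and denote it by $R_K$, $R_d$, $R_s$ for $K$, $B_d$, $B_s$. From Eq.~\ref{df2}, the new amplitude divided by the SM top-quark box is
\begin{equation}
\delta_{ij}=N\,\frac{\Delta_{ij}\left(\Delta_{ij}-AR_{ij}\,y_iy_j^*\right)}{T_{ij}^2},\qquad A=\frac{4v_R^2}{M_2^2}.
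\label{mix}
\end{equation}
With $S_0=2.31$ and a QCD factor $0.9$ for the running down to $m_t$,
\begin{equation}
N=\frac{0.9\,\pi^2}{G_F^2M_W^2S_0v_R^2}=0.27\left(\frac{4~\rm TeV}{v_R}\right)^2 .
\end{equation}
At leading order all three ratios scale as $\alpha_s^{-30/(33-2n_f)}$ \cite{BMU}, so $\rho_d=R_K/R_s$ and $\rho_s=R_K/R_d$ are scale independent. The lattice values $B_1=0.524$ and $B_4=0.897$ \cite{latK} give
\begin{equation}
R_K(3~{\rm GeV})=\frac34\,\frac{m_K^2}{(m_s+m_d)^2}\frac{B_4}{B_1}\approx41 .
\end{equation}
For $B$ mesons $R_d\approx R_s\equiv R_B\approx1.7$ at $m_b$ \cite{latB}, which becomes $1.47$ at 3~GeV and $6.5$ at 2~TeV. For numerical purposes we use $\rho_d=\rho_s=\rho=28$ and \cite{BV}
\begin{equation}
|V_{ub}|=0.0037,\quad|V_{cb}|=0.0426,\quad|V_{td}|=0.0087,\quad|V_{ts}|=0.042,\quad\gamma=65^\circ .
\end{equation}

We now find all points with $n_b\neq0$ and $\Delta_{sd}\neq0$ at which the three amplitudes vanish. All the $n_i$ are then non-zero, and Eq.~\ref{mix} requires the same of the $y_i$. In terms of $r_i=n_i/y_i^*$ the conditions are
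\begin{equation}
r_s^*r_d=AR_K,\qquad r_b^*r_d=AR_d,\qquad r_b^*r_s=AR_s .
\label{cond}
\end{equation}
For given $y$ these are six real equations for five unknowns, four in $n$ and one in $M_2$. They are compatible because the right-hand sides are positive: the three phase equations say only that the $r_i$ share a common phase. The moduli give
\begin{equation}
|r_b|^2=AR_dR_s/R_K,\qquad r_s=\rho_sr_b,\qquad r_d=\rho_dr_b .
\end{equation}
Finally $\sum_i|n_i|^2=1$ fixes $A$. Thus for each $y$ with non-zero components there is exactly one solution, up to the overall phase of $n$:
\begin{eqnarray}
\frac{n_q}{n_b}&=&\rho_q\,\frac{y_q^*}{y_b^*}\qquad(q=d,s),\nonumber\\
M_2^2&=&4v_R^2\,\frac{R_dR_s}{R_K}\left(|y_b|^2+\rho_s^2|y_s|^2+\rho_d^2|y_d|^2\right).
\label{sol}
\end{eqnarray}
At these points $\Delta M_K$, $\epsilon$, $\Delta M_{B_{d,s}}$ and both $B$ mixing phases receive no tree-level correction. The existence of the solution does not depend on the numerical values of the $R_{ij}$.

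\subsection{$D-\bar D$ Mixing}

All tree-level contributions to $D$ mixing vanish if $V^u_{Rtu}=0$. The $Z'$ and the doublet of mass $M_1$ then have no $uc$ coupling, and $\phi_2^0$ does not couple to $u_R$. By Eq.~\ref{yuk} the condition is $\sum_iV_{ui}y_i=0$. Combined with Eq.~\ref{sol} it leaves one complex parameter, $x=n_s/n_b$:
\begin{eqnarray}
\frac{n_d}{n_b}\equiv f(x)&=&-\frac{\rho_d}{V_{ud}}\left(V_{ub}^*+\frac{V_{us}}{\rho_s}\,x\right)\approx-\left(0.106\,e^{i\gamma}+0.231\,x\right),\nonumber\\
\Delta_{sd}&=&\frac{x^*f(x)}{1+|x|^2+|f(x)|^2}.
\label{fam}
\end{eqnarray}

Consider the disk $|x|\leq0.1$, on which $0.083\leq|f|\leq0.130$. Since $f$ has no zero there, $\Delta_{sd}$ winds once around the origin as $x$ goes around the boundary. On the boundary $|\Delta_{sd}|\geq0.0083/1.027>0.008$. The image of the boundary therefore winds around every point with $|\Delta_{sd}|\leq0.008$. A continuous map of a disk attains every point about which its boundary has non-zero winding number.

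This is our main result. \emph{Every complex value with}
\begin{equation}
\left|V^{d*}_{Rbs}V^d_{Rbd}\right|\leq8\times10^{-3}
\label{disk}
\end{equation}
\emph{is attained with $|V^d_{Rbb}|>0.98$ and with vanishing tree-level $K$, $B_d$, $B_s$ and $D$ mixing.} In particular the phase is arbitrary. With $Z'$ exchange alone, $\epsilon$ forces a large coupling to be nearly real or nearly imaginary \cite{Blanke}.

On this disk Eq.~\ref{yuk} gives
\begin{equation}
\left|\frac{V^u_{Rtt}}{V^u_{Rtc}}\right|\approx\frac{m_c}{m_t|V_{cb}|}\approx0.08,\qquad
|y_b|\approx\frac{m_c}{v_1|V_{cb}|}\approx0.5,
\end{equation}
where we used Eq.~\ref{ref} with $m_c=0.50$~GeV and $m_t=138$~GeV at 2~TeV. Eq.~\ref{sol} then gives $M_2\approx2$~TeV, corresponding to a quartic coupling $M_2^2/v_R^2\approx0.25$. The Yukawa and scalar couplings are thus perturbative. The $SU(2)_R$ partner of $b_R$ is mostly $c_R$. Large $V^u_{Rtc}$ has been considered before in this model, in connection with $b\to c\tau\nu$ \cite{HV18}.

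\subsection{A bound for $V^u_{Rtt}=1$}

If $U_R=t_R$, then $y_i\propto V_{ti}^*$ and Eq.~\ref{sol} gives $|V^d_{Rbb}|=0.64$. We now show that for $U_R=t_R$ and $|V^d_{Rbb}|^2\geq0.92$ no cancellation, exact or partial, permits a large $Z'$ amplitude. Set $V_{tb}=1$ and define
\begin{equation}
t_q=\frac{n_q}{n_bV_{tq}},\qquad\alpha=\frac{AR_Bm_t^2}{v_1^2|n_b|^2},\qquad
W=N|n_b|^4\,t_s^*t_d=|W|e^{i\psi}.
\end{equation}
Eq.~\ref{mix} becomes
\begin{equation}
\delta_{bq}=N|n_b|^4\,t_q(t_q-\alpha),\qquad\delta_{sd}=W(t_s^*t_d-\rho\alpha).
\end{equation}
We impose $|\delta_{bq}|\leq h_q$ with $h_d=0.26$ and $h_s=0.12$ \cite{Charles}, and $N\leq5$ from the LHC. We allow the new contribution to $\epsilon$ to reach $30\%$ of the top-quark box. Since $T_{sd}^2\propto e^{-2i\varphi}$ with $\varphi=23^\circ$, this last condition is
\begin{equation}
|W|\rho\alpha\,|F(\psi)|\leq0.3\sin2\varphi,\qquad F(\psi)=\sin(2\varphi-\psi)-\zeta\sin(2\varphi-2\psi),
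\label{eps}
\end{equation}
where $\zeta=|t_st_d|/(\rho\alpha)$.

Suppose that $|W|\geq0.55$, and let $t$ be the larger of $|t_s|$ and $|t_d|$. Then $t\geq\sqrt{|W|/N}>0.33$. The $B$ mixing limits give $|W|(1-\alpha/t)\leq h_d$, so $\alpha>0.52\,t$. Because $|t_s|<7.2$, it follows that $\zeta<7.2/(0.52\rho)<0.5$. We also have $|W|\rho\alpha>2.6$, so Eq.~\ref{eps} requires $|F|<0.084$. However,
\begin{eqnarray}
F\geq\sin2\varphi-\zeta>0.21&\quad{\rm for}\quad&-41^\circ\leq\psi\leq0,\nonumber\\
F\geq(1-\zeta)\sin\varphi>0.19&{\rm for}&0\leq\psi\leq\varphi,\nonumber\\
F\geq\sin5^\circ>0.087&{\rm for}&\varphi\leq\psi\leq41^\circ .
\end{eqnarray}
Hence $|\psi|>\psi_0=41^\circ$.

Next we eliminate $\alpha$ with the triangle inequality $|t_s-t_d|\leq|t_s-\alpha|+|t_d-\alpha|$, obtaining
\begin{equation}
|W|\leq\frac{h_s|t_d|+h_d|t_s|}{\sqrt{|t_s|^2+|t_d|^2-2|t_st_d|\cos\psi_0}}
\leq\frac{\sqrt{h_s^2+h_d^2+2h_sh_d\cos\psi_0}}{\sin\psi_0}=0.548 .
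\end{equation}
The second step is the Cauchy-Schwarz inequality for the quadratic form in the denominator. This contradicts the supposition, so $|W|<0.55$. Equivalently,
\begin{equation}
|\Delta_{sd}|\left(\frac{4~\rm TeV}{v_R}\right)^2\lesssim8\times10^{-4}
\label{topb}
\end{equation}
for all $M_2$, all $\beta$ and all allowed $v_R$.

\subsection{Tuning and higher orders}

As an example take $x=0.05\,e^{-i31^\circ}$ in Eq.~\ref{fam}. Then
\begin{equation}
\frac{n_d}{n_b}=0.106\,e^{-i121^\circ},\quad\Delta_{sd}=-5.2\times10^{-3}\,i,\quad|y_b|=0.52,\quad M_2=2.0~{\rm TeV}.
\label{bench}
\end{equation}
The $Z'$ terms alone would give $|\delta_{sd}|\approx57$, $|\delta_{bd}|\approx39$ and $|\delta_{bs}|\approx0.4$. The cancellations in $\epsilon$ and in $B_d$ mixing must therefore hold to about half a percent. No symmetry enforces them. The uncertainty in $\rho$ is larger than this, so it affects the location of the solution, although not its existence.

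We have not computed the full one-loop corrections, but we can describe how they enter. Real flavor universal factors are absorbed in $M_2$. Top Yukawa corrections on the left-handed legs rescale the top-quark term in Eq.~\ref{yuk}. They are absorbed in $V^u_{Rtt}$ and preserve $V^u_{Rtu}=0$.

The remaining corrections multiply the right-hand sides of Eq.~\ref{cond} by complex factors $1+\eta_{ij}$. To first order in $\eta$, the three moduli and two of the phases can be solved for as before. The $K$ and $B_d$ amplitudes can thus still be set to zero, and the last phase leaves $|\delta_{bs}|\sim N|\Delta_{bs}/V_{ts}|^2|\eta|$.

We expect the largest such term to be the logarithmically enhanced $W-W'$ box with charm quarks \cite{BBS}, for which we estimate
\begin{equation}
|\eta_{sd}\Delta_{sd}|\sim\frac{m_c^2R_K|V_{cs}V_{cd}|}{\pi^2v^2}\left|1+\ln\frac{m_c^2}{M_W^2}\right|\sim(2-3)\times10^{-4}.
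\end{equation}
For Eq.~\ref{bench} this leaves $|\delta_{bs}|\sim0.02$, well below $h_s$.

\subsection{CP violation in $\epsilon'$}

Ref.~\cite{master} gives $(\epsilon'/\epsilon)_{new}=-\sum_fP_f\,{\rm Im}\,C_f$ for the interaction ${\cal L}=\sum_fC_f\,\bar s\gamma_\mu P_Rd\,\bar f\gamma^\mu f/(1~{\rm TeV})^2$ at the weak scale. The relevant coefficients are $P_f=-126$, $123$, $-4.3$, $2.3$, $0.7$, $-0.30$ for $f=u_L$, $d_L$, $u_R$, $d_R$, $c_R$, $b_R$. The two large ones nearly cancel because $u_L$ and $d_L$ have the same $Z'$ charge. On our solutions Eq.~\ref{df1} gives
\begin{equation}
\left(\frac{\epsilon'}{\epsilon}\right)_{new}\approx-(0.5-96\,\delta_Z)\left(\frac{1~\rm TeV}{v_R}\right)^2{\rm Im}\,\Delta_{sd}.
\end{equation}
For Eqs.~\ref{ref} and \ref{disk} this is below $3\times10^{-4}$ in magnitude. The uncertainty in the SM value is about $8\times10^{-4}$ \cite{RBC}.

Top-quark loops act like a shift of order $0.03$ in $\delta_Z$, whose effect is comparable to that uncertainty. It can be offset by a tree-level $\delta_Z$ of the same size. This changes the $Z$ couplings by only $\delta_Zv^2/(2v_R^2)\sim3\times10^{-5}$, far below the sensitivity of LEP.

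\section{Decays $K\to\pi\nu\bar\nu$}

We normalize the new amplitude with $g_{SM}^2=\sqrt2G_F\alpha_{em}/(\pi\sin^2\theta_W)=1.78\times10^{-7}~{\rm GeV}^{-2}$ and $\lambda=0.225$:
\begin{equation}
z=-\frac{\Delta_{sd}}{2v_R^2\,g_{SM}^2\lambda^5}=-304\,\Delta_{sd}\left(\frac{4~\rm TeV}{v_R}\right)^2 .
\end{equation}
In Eq.~\ref{df1}, $q_f=1/2$ for $\nu_R$ and $q_f=s_\beta^2/2$ for each $\nu_L$. Only the latter interfere with the SM, so
\begin{eqnarray}
B(K^+\to\pi^+\nu\bar\nu)&=&\kappa_+\left[\,|z_0+s_\beta^2z|^2+\tfrac13|z|^2\right],\nonumber\\
B(K_L\to\pi^0\nu\bar\nu)&=&\kappa_L\left[\left({\rm Im}(z_0+s_\beta^2z)\right)^2+\tfrac13({\rm Im}\,z)^2\right].
\label{rates}
\end{eqnarray}
Here $\kappa_+=5.16\times10^{-11}$ and $\kappa_L=2.23\times10^{-10}$ \cite{kappa}, and $z_0=-1.24+0.363\,i$ reproduces the SM rates.

Because $m_\tau$ comes from the bidoublet, $\phi_2^0$ also couples to $\bar\nu_L\nu_R$ with strength $m_\tau/v_1$. This generates two scalar operators, with coefficients $m_\tau y_sn_d/(v_1M_2^2)$ and $m_\tau y_d^*n_s^*/(v_1M_2^2)$. They do not interfere with each other or with the vector operators. By Eq.~\ref{sol}, the ratio of either coefficient to $\Delta_{sd}/(2v_R^2)$ has magnitude
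\begin{equation}
\sigma=\frac{m_\tau|n_b|}{2R_Bv_1|y_b|}\lesssim0.013,
\end{equation}
which QCD running raises to at most $0.029$ at 2~GeV. With constant form factors the corresponding ratio of $K^+$ rates is
\begin{equation}
3\sigma^2\left(\frac{m_K^2-m_\pi^2}{m_s-m_d}\right)^2\frac{\int dq^2\,q^2\Lambda^{1/2}}{\int dq^2\,\Lambda^{3/2}}\approx33\,\sigma^2<0.03,
\label{scal}
\end{equation}
where $\Lambda$ is the K\"all\'en function of $m_K^2$, $m_\pi^2$ and $q^2$. The scalar that cancels the $Z'$ in mixing thus has almost no effect on the decay.

\subsection{$K^+\to\pi^+\nu\bar\nu$}

For the parameters of Eq.~\ref{ref}, Eq.~\ref{disk} covers all $|z|\leq2.4$. On the circle $|z|=2.4$ the increase in the first bracket of Eq.~\ref{rates} is at least
\begin{equation}
\tfrac13|z|^2-2s_\beta^2|z_0||z|=1.82>|z_0|^2=1.67 .
\end{equation}
By continuity, every branching ratio between the SM value and twice that value is obtained, for every phase of $z$. This happens with $\cot\theta_R\tan\theta_WM_W/M_{Z'}=0.04$, where Ref.~\cite{HV04} used a value near one. The upper limit on the rate in this model is therefore set by NA62 itself.

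For a third generation doublet, Eq.~\ref{topb} gives instead $|z|\lesssim0.24$. With $\cot\beta=8$ the tree-level $Z'$ then changes the rate by less than $2\%$. In that restricted case the conclusion of Ref.~\cite{HV21} about the $Z'$ survives arbitrary cancellations with the scalar.

\subsection{$K_L\to\pi^0\nu\bar\nu$}

For imaginary $z$ the two brackets in Eq.~\ref{rates} increase by the same amount. Up to the correction in Eq.~\ref{scal}, the increments then saturate the Grossman-Nir ratio \cite{GN}:
\begin{equation}
\Delta B(K_L\to\pi^0\nu\bar\nu)=4.3\,\Delta B(K^+\to\pi^+\nu\bar\nu).
\end{equation}
For real $z$ the $Z'$ leaves the $K_L$ rate unchanged, and all intermediate cases occur. The point in Eq.~\ref{bench} has $z=1.59\,i$. Including the scalar operators, it gives
\begin{equation}
B(K^+\to\pi^+\nu\bar\nu)=1.31\times10^{-10},\qquad B(K_L\to\pi^0\nu\bar\nu)=2.2\times10^{-10}.
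\end{equation}
The first number is within two standard deviations of NA62. The second is $7.5$ times the SM prediction and exceeds the limit $1.4\times10^{-10}$ quoted in Ref.~\cite{HV04}.

\section{Rare B decay modes}

For Eq.~\ref{ref}, the $Z'$ amplitude for $b\to q\nu_R\bar\nu_R$ divided by the SM amplitude for one neutrino flavor is
\begin{equation}
\frac{|\Delta_{bq}|}{2v_R^2\,g_{SM}^2X(x_t)|V_{tq}|}=0.12\left|\frac{\Delta_{bq}}{V_{tq}}\right|.
\end{equation}
On the disk $|x|\leq0.1$ this is below $0.29$ for $q=s$, and it lies between $1.1$ and $1.8$ for $q=d$. The $Z'$ therefore changes $B\to K^{(*)}\nu\bar\nu$ by less than $4\%$ and multiplies $B\to\pi\nu\bar\nu$ by $1.4$ to $2.1$. The leading scalar coefficients are now a fraction $\rho\sigma\approx1/3$ of the vector ones at $M_2$, and they add increments of the same order. The resulting $B\to\pi\nu\bar\nu$ rate is far below the present limit \cite{Belle}.

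The same exchange changes $B_{d,s}\to\mu^+\mu^-$ by less than $10\%$, because the axial coupling to muons is proportional to $s_\beta^2$. It can raise $B_d\to\tau^+\tau^-$ by an order of magnitude. These solutions thus have large effects in $s\to d$ and $b\to d$ transitions with third generation leptons, while $b\to s\nu\bar\nu$ stays close to the SM.

\section{Summary and Conclusions}

We have included bidoublet exchange and general quark Yukawa couplings in the non-universal $Z'$ model. For $V^d_{Rbb}V^d_{Rbs}V^d_{Rbd}\neq0$, Eq.~\ref{sol} gives all the points at which tree-level $K$, $B_d$ and $B_s$ mixing vanish together. On the subfamily of Eq.~\ref{fam} $D$ mixing vanishes as well, and the $K\to\pi\nu\bar\nu$ amplitude has arbitrary phase and can exceed the SM one. Table~\ref{t:sum} compares this with earlier results.

\begin{table}[h]
\centering
\caption{Summary of results for $K\to\pi\nu\bar\nu$.}
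\begin{tabular}{|l|c|l|}\hline
Case & $v_R$ & Effect of the $Z'$\\ \hline
Ref.~\cite{HV04}, now excluded & $\sim0.2$~TeV & $K^+$ rate doubled\\
Ref.~\cite{HV21} & $\gtrsim0.93$~TeV & a few percent at most\\
$V^u_{Rtt}=1$, $|V^d_{Rbb}|^2\geq0.92$ & $\gtrsim0.93$~TeV & $|z|\lesssim0.24$ for any $M_2$\\
Eq.~\ref{fam}, $|x|\leq0.1$ & 4~TeV & any $|z|\leq2.4$, enough to double the $K^+$ rate\\
Eq.~\ref{bench} & 4~TeV & $K^+$ rate $\times1.5$, $K_L$ rate $\times7.5$\\ \hline
\end{tabular}
\label{t:sum}
\end{table}

The cancellation and the bound are exact statements about the tree-level dimension-six amplitudes. Loop corrections to them have only been estimated, and we have not performed a global fit. The large effects need tuned parameters and, for $|V^d_{Rbb}|\approx1$, right-handed mixing in the up sector. With these qualifications, meson mixing and the LHC limit on the $Z'$ do not prevent the model from producing any excess in $K^+\to\pi^+\nu\bar\nu$ that NA62 allows, together with a much larger one in $K_L\to\pi^0\nu\bar\nu$.

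\appendix
\section{Scalar potential and penguin function}

A renormalizable potential with the required vacuum is
\begin{eqnarray}
{\cal V}&=&a_R\left(|H_R|^2-v_R^2\right)^2+a_h\left(|H_L|^2+{\rm Tr}\,\phi^\dagger\phi-v^2\right)^2\nonumber\\
&+&a_1\left|\phi H_R-v_R\tan\beta\,H_L\right|^2+a_2|\phi\tilde H_R|^2,
\end{eqnarray}
with positive coefficients. It is a sum of squares. In the gauge $H_R=(v_R,0)$ it vanishes only for $\phi_2=0$, $\phi_1=\tan\beta\,H_L$ and $|H_L|=v\cos\beta$, which is therefore the global minimum. Expanding about it gives $M_2^2=a_2v_R^2$ for both real components of $\phi_2^0$, and $M_1^2=a_1v_R^2/c_\beta^2+O(v^2)$. The light Higgs boson lies along the vev and has SM couplings to fermions.

To derive Eq.~\ref{peng}, note that at order $1/v_R^2$ and zero external momentum the $\nu_R$ current acts as a constant background field coupled to $J_\mu$. A constant field coupled to hypercharge or to baryon number $B$ induces no flavor changing vertex. We may therefore replace the charge by $T_{3R}-s_\beta^2(Y-B/2)$.

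With this choice $Q_L$ and the light doublet are neutral, so external-leg and $Z$ exchange diagrams drop out. The heavy doublet has charge $\frac12\cos2\beta$, and the off-diagonal charge between the two doublets is $\frac12s_\beta c_\beta$. The $u_R$ charge matrix is $\frac12K$, where
\begin{equation}
K_{ab}=V^{u*}_{Rta}V^u_{Rtb}-s_\beta^2\delta_{ab},\qquad K^2=K\cos2\beta+s_\beta^2c_\beta^2 .
\label{Kid}
\end{equation}
The charged scalar couples $d_{Li}$ to $u_{Rb}$ with strength $V_{ti}^*m_tK_{tb}/(vs_\beta c_\beta)$.

Every diagram with a $W$ or a Goldstone boson is then $K_{tt}=k$ times a function of the masses. The $\phi_2^0$ diagrams contain only massless quarks and cancel by current conservation. The two diagrams with only the heavy charged scalar contribute to $8I/x_t$ the dimensionally regulated integral
\begin{equation}
-\frac{1}{s_\beta^2c_\beta^2}\int_0^\infty d\xi\,\xi^2\left[\frac{(KDKDK)_{tt}}{\xi+M_1^2}-\cos2\beta\,\frac{(KDK)_{tt}}{(\xi+M_1^2)^2}\right],
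\label{int}
\end{equation}
where $D={\rm diag}\left(1/\xi,\,1/\xi,\,1/(\xi+m_t^2)\right)$.

For $D=1/\xi$ the two integrals are equal by the Ward identity, and we call their value $J_0$. The remainder is finite and involves, with $w=m_t^2/M_1^2$,
\begin{eqnarray}
J_1&=&\int\frac{m_t^2\,d\xi}{(\xi+m_t^2)(\xi+M_1^2)}=-\frac{w\ln w}{1-w},\\
J_2&=&\int\frac{m_t^4\,d\xi}{(\xi+m_t^2)^2(\xi+M_1^2)}=\int\frac{m_t^2\,\xi\,d\xi}{(\xi+m_t^2)(\xi+M_1^2)^2}=\frac{w}{1-w}+\frac{w^2\ln w}{(1-w)^2}.\nonumber
\end{eqnarray}
Let $k_2=(K^2)_{tt}=k^2+p(1-p)$. Using Eq.~\ref{Kid}, Eq.~\ref{int} equals
\begin{equation}
-kJ_0+\frac{2kk_2J_1-k^2(k+\cos2\beta)J_2}{s_\beta^2c_\beta^2}
=k(J_2-J_0)+k\,\frac{2k_2J_1-(k^2+k_2)J_2}{s_\beta^2c_\beta^2}.
\end{equation}
The last term gives the second term of Eq.~\ref{peng}. The first combines with the $W$ diagrams into $kX_1$, where $X_1$ depends only on the masses. It can therefore be read off from the case computed in Refs.~\cite{HV04,axion}. With $h=M_1^2/M_W^2$,
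\begin{eqnarray}
X_1&=&2+\frac{h}{h-x_t}-\frac{3}{x_t-1}+\frac{3(h+1-2x_t)\ln x_t}{(h-1)(x_t-1)^2}\nonumber\\
&+&\frac{h}{h-x_t}\left(\frac{h}{h-x_t}-\frac{6}{h-1}\right)\ln\frac{x_t}{h}.
\end{eqnarray}

\end{document}
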